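\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{{\bf (#1)}}

\begin{document}

\title[Noise propagating through non-differentiable links]{Noise propagating through non-differentiable links: sharp thresholds, and regularization of almost every H\"older drift by one Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of differential equations in which a Brownian noise enters the first equation and is passed on by coefficients that need not be differentiable. The first link is $\gamma$-H\"older and nowhere flat, and the others are Lipschitz and non-degenerate. We prove weak well posedness and Krylov estimates when the $i$-th drift is H\"older in the $j$-th variable with an exponent above $(2i-4+\gamma)/(2j-2+\gamma)$. Counter-examples show that these thresholds cannot be lowered. For $\gamma=1$ this removes all differentiability from a theorem of Chaudru de Raynal and Menozzi. For $\gamma<1$ the thresholds are smaller, and a scalar noise can feed any number of coordinates at once. We deduce that, in any dimension and for any $\gamma\in(0,1)$, one Brownian motion acting on one coordinate makes almost every $C^\gamma$ drift, in the sense of prevalence, weakly well posed from every starting point.
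\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study uniqueness in law, on a time interval $[0,T]$, for the chain
\begin{equation}\label{SYST}
\begin{aligned}
dX^1_t&=F_1(t,X^1_t,\dots,X^n_t)\,dt+\sigma(t,X^1_t,\dots,X^n_t)\,dW_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n.
\end{aligned}
\end{equation}
Here $n\ge2$, the component $X^i$ takes values in $\R^{d_i}$, $N=d_1+\dots+d_n$, and $W$ is a $d_1$-dimensional Brownian motion. The noise reaches level $i$ only through the map $x_{i-1}\mapsto F_i$. We call this map a \emph{link}; the first link is $x_1\mapsto F_2$.

Chaudru de Raynal and Menozzi \cite{CM} treated links of class $C^{1+\eta}$ with invertible Jacobians. They proved weak well posedness when $F_i$ is H\"older in $x_j$, $j\ge i$, with an exponent above $(2i-3)/(2j-1)$, and showed that this value cannot be lowered. To reach $N$ coordinates from a scalar noise in this way one needs a chain of length $N$, and the last threshold tends to $1$ as $N$ grows. This suggests that a very degenerate noise regularizes very little.

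We show that this conclusion comes from the smoothness of the links. We prove a well posedness theorem whose non-degeneracy condition involves no derivative. For Lipschitz links it gives the thresholds of \cite{CM}. A rougher first link transmits \emph{more} noise and gives lower thresholds, which are again sharp. For a typical H\"older vector field no threshold remains: noise of rank one gives uniqueness in law, whatever the dimension and the H\"older exponent.

\subsection*{Regularization by a degenerate noise}
A non-degenerate Brownian noise makes an equation with bounded measurable drift well posed \cite{Zv,Ve,SV}, and integrable drifts can be allowed \cite{KR}. Delarue and Flandoli \cite{DF} described the mechanism on Peano's example: in short time the fluctuations of the noise must be larger than the non-trivial solutions of the differential equation.

For chains with Lipschitz drift, Delarue and Menozzi \cite{DM} obtained density bounds by linearizing \eqref{SYST} along the deterministic flow, and Menozzi \cite{Me} solved the martingale problem for continuous $\sigma$. For H\"older drifts and $n=2$, Chaudru de Raynal found the exponent $2/3$ for strong uniqueness \cite{C17} and $1/3$ for weak uniqueness \cite{C18}. The full chain is treated in \cite{CM} for weak and in \cite{CHM} for strong solutions. Later work covers L\'evy noise \cite{MM}, heat kernel bounds \cite{CMPZ}, and singular drifts in the noisy component of kinetic equations \cite{MP,JKY}. As far as we know, all results that allow a non-Lipschitz drift in the degenerate variables use differentiable links. Already the case of links with a merely continuous gradient is raised as an open problem in \cite{CM}. At small exponents it is natural to ask for uniqueness in law only. Indeed, by \cite{HR}, an equation with a H\"older drift of exponent below $1/2$ can keep several solutions under any given Lipschitz perturbation.

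The idea that roughness helps comes from fluid mixing. A $\gamma$-H\"older shear flow can dissipate a passive scalar faster than any smooth one. This was shown for Weierstrass profiles by Wei \cite{Wei} and by Colombo, Coti Zelati and Widmayer \cite{CCW}, and for prevalent profiles by Galeati and Gubinelli \cite{GG23}. Those works concern a linear equation with translation invariant coefficients, where uniqueness is not an issue. Our estimate for the first link is a time-dependent version of theirs, in the supremum norm. Galeati and Gubinelli \cite{GG22} also proved that a fixed drift is regularized by almost every additive path. In Theorem \ref{THM2} it is the drift that is typical, and the noise is a fixed Brownian motion of rank one.

\subsection*{Organization of the paper}
The assumptions and results are stated below. Section \ref{SEC2} introduces the nonlinear cascades that replace the Gaussian proxy of \cite{DM,CM}. Section \ref{SEC3} proves well posedness and the density bounds. Section \ref{SEC4} deals with typical H\"older drifts, and Section \ref{SEC5} with the counter-examples. The cancellation lemma for cascades is proved in Appendix \ref{APP}.

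\subsection*{Assumptions and main results}
Fix $\gamma\in(0,1]$ and $\Lambda\ge1$. Set $\gamma_2=\gamma$, $\gamma_i=1$ for $i\ge3$, and
\[
H_1=\tfrac12,\qquad H_i=1+\gamma_iH_{i-1}=i-1+\tfrac\gamma2\quad(i\ge2),\qquad Q=\sum_{i=1}^nd_iH_i .
\]
Over a time $\tau$, level $i$ will fluctuate by about $\tau^{H_i}$. All coefficients are Borel.

\begin{trivlist}
\item[\A{UE}] The $d_1\times d_1$ matrix $\sigma$ satisfies $\Lambda^{-1}I\le\sigma\sigma^*\le\Lambda I$ and $|\sigma(t,x)-\sigma(t,x')|\le\Lambda|x-x'|^\eta$ for some $\eta\in(0,1]$.

\item[\A{S}] For $i\ge2$ we have $|F_i(t,0)|\le\Lambda$ and, with exponents $\beta_i^j\in(0,1]$,
\[
|F_i(t,x)-F_i(t,x')|\le\Lambda\Big(|x_{i-1}-x'_{i-1}|^{\gamma_i}+\sum_{j\ge i}|x_j-x_j'|^{\beta_i^j}\Big).
\]

\item[\A{D}] Either (a) $|F_1(t,x)|\le\Lambda(1+|x|)$, or (b) $F_1\in L^q([0,T],L^p(\R^N))$ with $p,q\in[2,\infty]$ and $Q/p+1/q<1/2$.

\item[\A{H1}] \emph{The first link is nowhere flat.} For every $\eps>0$ there is $r_\eps>0$ such that
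\[
\sup_{|a|\le\sqrt r}\Big|\frac1r\int_t^{t+r}\big\langle z,F_2(s,x_1+a,y_s)-F_2(s,x_1,y_s)\big\rangle\,ds\Big|\ge r^{\frac\gamma2+\eps}
\]
for all $r\le r_\eps$, $[t,t+r]\subset[0,T]$, $x_1\in\R^{d_1}$, all unit vectors $z\in\R^{d_2}$, and all Lipschitz curves $y=(y^2,\dots,y^n)$ with $|\dot y^j|\le\sup|F_j|\in[0,\infty]$.

\item[\A{H2}] \emph{The other links push in every direction.} For $i\ge3$ and every unit vector $z\in\R^{d_i}$ there is a unit vector $e\in\R^{d_{i-1}}$ such that, for all $\lambda\ge0$, $t$, $x_{i-1}$ and $y$,
\[
\big\langle z,F_i(t,x_{i-1}+\lambda e,y)-F_i(t,x_{i-1},y)\big\rangle\ge\Lambda^{-1}\lambda .
\]
\end{trivlist}

We write \A{A} for this set of assumptions. As in \cite{KR}, a solution is required to satisfy $\int|F_1(s,X_s)|^2ds<\infty$ almost surely, which is automatic in case (a).

\begin{theorem}[Weak well posedness]\label{THM1}
Assume \A{A} and
\begin{equation}\label{COND}
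\beta_i^j>\frac{H_i-1}{H_j}=\frac{2i-4+\gamma}{2j-2+\gamma},\qquad 2\le i\le j\le n .
\end{equation}
Then \eqref{SYST} has a weak solution from every $(t,x)\in[0,T)\times\R^N$, and its law is unique. For $s>t$ the variable $X_s$ has a density, and $x\mapsto\E_{t,x}\varphi(X_s)$ is continuous for every bounded Borel $\varphi$ (the strong Feller property). Under \A{D}-(b), if $p',q'>1$ and $Q/p'+1/q'<1$, then
\begin{equation}\label{KRYLOV}
\sup_{t,x}\E_{t,x}\int_t^T|f(s,X_s)|\,ds\le C\|f\|_{L^{q'}([0,T],L^{p'}(\R^N))}.
\end{equation}
\end{theorem}

Suppose that $\gamma=1$, that all $d_i$ equal $d$, and that the links are Lipschitz with Jacobians lying almost everywhere in compact convex sets $\mathcal E_i\subset GL_d(\R)$. Then \A{H2} holds for every $i\ge2$: take for $e$ the direction of the point of $\{M^*z:M\in\mathcal E_i\}$ closest to the origin. For $i=2$ this implies \A{H1}. Since $Q=n^2d/2$, we recover the well posedness theorem of \cite{CM} with no continuity of the Jacobians. Links such as $|x_1|$, whose derivative changes sign, also satisfy \A{H1}.

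For $\gamma<1$ the dimension $d_2$ may exceed $d_1$. The basic example is the Weierstrass curve
\begin{equation}\label{WEIER}
g_\gamma(y)=\sum_{k\ge1}2^{-k\gamma}\cos(2^ky)\,\mathbf e_{k\bmod d_2},\qquad y\in\R,
\end{equation}
where $\mathbf e_0,\dots,\mathbf e_{d_2-1}$ is the standard basis of $\R^{d_2}$. We check \A{H1} for it in Section \ref{SEC4}. Thus, for a scalar $W$, the equation $\dot Y_t=b(t,Y_t)+g_\gamma(W_t)$ in $\R^{d_2}$ is weakly well posed for every $b\in L^\infty_tC^\beta_y$ with $\beta>\gamma/(2+\gamma)$. This threshold does not depend on $d_2$ and tends to $0$ with $\gamma$.

Since $\gamma>\gamma/(2+\gamma)$, a $C^\gamma$ vector field that is as rough as its class permits is always above the threshold. This is the typical situation. Following \cite{HSY}, a subset of a Banach space is \emph{prevalent} if it contains a Borel set $\mathcal S$ for which there is a random element $g$, with compactly supported law, such that $\P(b+g\in\mathcal S)=1$ for every $b$. In finite dimension this means full Lebesgue measure.

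\begin{theorem}[Almost every H\"older drift]\label{THM2}
Let $N\ge1$, $\gamma\in(0,1)$, and let $\Sigma$ be any non-zero matrix with $N$ rows, for instance a single column. For a prevalent set of $b\in C_b^\gamma(\R^N,\R^N)$, the equation
\[
dX_t=b(X_t)\,dt+\Sigma\,dW_t
\]
has a unique weak solution from every starting point. This solution is strong Feller and has a density at all positive times. The same holds in the space of Borel drifts $b(t,x)$ with $\sup_{t\le T}\|b(t,\cdot)\|_{C_b^\gamma}<\infty$.
\end{theorem}

Category theorems in the style of Orlicz \cite{Or} are of a different nature. They rest on the density of smooth fields and hold without any noise. Here smooth fields are not dense, and both uniqueness and the densities come from the roughness of $b$.

\begin{theorem}[Almost sharpness]\label{THM3}
Let $\gamma\in(0,1]$, $2\le i\le j\le n$ and $0<\beta<(H_i-1)/H_j$. There is a chain satisfying \A{A}, with $\beta_i^j=\beta$ and all other $\beta_k^l$ equal to $1$, that has two solutions from the origin with mutually singular laws.
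\end{theorem}

We do not treat equality in \eqref{COND}. We also allow only the first link to be rough. The later components move much faster than they fluctuate, and this motion can average out the oscillations of a rough link.

\section{Strategy and key tools}\label{SEC2}

\textbf{About the proxy.} As in \cite{DM,CM}, we freeze coefficients along a solution of the noiseless system. Since the links cannot be linearized, we keep them and freeze everything else. The result is a triangular system, which we call a cascade. It is not Gaussian, but each of its truncations commutes with translations in its last variable. Fourier analysis in that variable, together with a coupling, shows by induction that each level is smoothed at its natural scale, up to a loss $\tau^{-\eps}$.

\textbf{About uniqueness.} We add a small viscosity and prove a Campanato type estimate for the backward equation that is uniform in the viscosity. The variables are treated one at a time, from the last to the first. The estimate has order slightly below one in time, and the strict inequality in \eqref{COND} supplies the rest. Over a step of length $\tau$, any weak solution then differs in law from the viscous one by $o(\tau)$, and Lindeberg's replacement argument concludes.

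\textbf{Notation.} Until Section \ref{GIRS} we take $F_1=0$. We write $x^{i:j}=(x_i,\dots,x_j)$ and identify $h\in\R^{d_i}$ with the vector whose other blocks vanish. Set
\[
\T_\tau x=(\tau^{H_1}x_1,\dots,\tau^{H_n}x_n),\qquad \rho(x)=\max_i|x_i|^{1/H_i},
\]
so that $\rho(\T_\tau x)=\tau\rho(x)$. For a measure, $\|\cdot\|$ is the total variation norm, and for a random variable $\|\cdot\|_m$ is the $L^m$ norm. The letter $m$ always denotes an arbitrarily large exponent. Constants may depend on \A{A}, on $T$, and on auxiliary exponents such as $\eps$ and $m$. They never depend on the starting point or on the viscosity.

By \eqref{COND} we can fix $\delta\in(0,\eta/2]$ with $\beta_i^jH_j\ge H_i-1+\delta$ for all $2\le i\le j$. For $\tau\le1$ and $y=\T_\tau^{-1}(x-x')$, we then have
\begin{equation}\label{SCALE}
\begin{aligned}
\tau^{1-H_i}|F_i(s,x)-F_i(s,x')|&\le\Lambda|y_{i-1}|^{\gamma_i}+C\tau^\delta(1+|y^{i:n}|),\\
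|\sigma(s,x)-\sigma(s,x')|&\le C\tau^\delta(1+|y|).
\end{aligned}
\end{equation}
Finally, we set
\[
\delta_0=\frac{\gamma\delta}{2H_n}\le\frac14,\qquad \kappa=1-\frac{\delta_0}2 .
\]
Thus $1/2<\kappa<1<\kappa+\delta_0$.

\subsection{Nonlinear cascades and associated controls}
A \emph{cascade} on a time interval $J\subset[0,T]$ is a system
\[
dY^1_s=\bar\sigma(s)\,dW_s,\qquad dY^i_s=G_i(s,Y^{i-1}_s)\,ds,\quad 2\le i\le n,
\]
with deterministic coefficients such that $\Lambda^{-1}I\le\bar\sigma\bar\sigma^*\le\Lambda I$, $G_i(\cdot,0)$ is bounded, $G_i(s,\cdot)$ is $\gamma_i$-H\"older with constant $\Lambda$, and \A{H1}, \A{H2} hold on $J$ with $G_i$ in place of $F_i$. It is solved by successive integrations, and each $Y^{1:i}$ is a Markov process. If $Y$ starts from a deterministic point at time $t$ and $Y^\circ$ is the solution with $W=0$, induction on $i$ gives
\begin{equation}\label{FLUCT}
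\Big\|\sup_{t\le s\le t+\tau}|Y^i_s-Y^{\circ,i}_s|\Big\|_m\le C\tau^{H_i}.
\end{equation}

\begin{proposition}[Smoothing by a cascade]\label{CASC}
Let $\tau\le1$, $[t,t+\tau]\subset J$, and let $\mu_i$ be the law of $Y^{1:i}_{t+\tau}$. For every $\eps>0$, uniformly over all cascades,
\begin{align}
\|\mu_i(\cdot-h)-\mu_i\|&\le C\tau^{-H_i-\eps}|h|,&& h\in\R^{d_i},\ 1\le i\le n,\label{TV}\\
\P\big(\rho(Y_{t+\tau}-y)\le r\big)&\le C\tau^{-\eps}(r/\tau)^Q+C\tau^m,&& y\in\R^N,\ r>0.\label{BALL}
\end{align}
\end{proposition}

For $i\ge2$, $\xi\in\R^{d_i}$ and $t\le s$ in $J$, define
\[
D_i(\xi;t,s)=\sup_y\sup_{|f|\le1}\Big|\E_{t,y}\big[e^{\ii\langle\xi,Y^i_s\rangle}f(Y^{1:i-1}_s)\big]\Big|\le1,
\]
where $f$ is Borel and complex valued. The expectation has the form $e^{\ii\langle\xi,y_i\rangle}\tilde f(y^{1:i-1})$. The Markov property therefore gives $D_i(\xi;t,s')\le D_i(\xi;t,s)D_i(\xi;s,s')$. The next lemma is proved in Appendix \ref{APP}.

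\begin{lemma}[Cancellation of one Fourier mode]\label{GAP}
Let $i\ge2$. If $i\ge3$, assume \eqref{TV} at level $i-1$. For every $\eps>0$ and all sufficiently large $|\xi|$, there is $\ell\le|\xi|^{-1/H_i+\eps}$ such that $D_i(\xi;t,t+\ell)\le1-|\xi|^{-\eps}$ whenever $[t,t+\ell]\subset J$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{CASC}]
For $i=1$, \eqref{TV} is a Gaussian estimate. Let $i\ge2$ and assume it at level $i-1$. Iterating Lemma \ref{GAP} gives, for any $\eps'>0$ and large $|\xi|$,
\[
D_i(\xi;t,t+\tau)\le\exp\big(1-\tau|\xi|^{1/H_i-2\eps'}\big).
\]
Choose $2\eps'<1/H_i-1/(H_i+\eps)$. Then
\begin{equation}\label{DECAY}
D_i(\xi;t,t+\tau)\le C|\xi|^{-m}\qquad\text{for }|\xi|\ge R_0:=\tau^{-H_i-\eps}.
\end{equation}

Let $\psi$ be a Schwartz function on $\R^{d_i}$ whose Fourier transform is $1$ on the unit ball and $0$ outside the ball of radius $2$. Put $R_k=2^kR_0$, $\psi_k=R_k^{d_i}\psi(R_k\,\cdot)$ and $\phi_k=\psi_{k+1}-\psi_k$. Convolutions act on the variable $y_i$ only. Fourier inversion and \eqref{DECAY} give
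\[
\big|\E\big[f(Y^{1:i-1}_{t+\tau})\phi_k(y_i-Y^i_{t+\tau})\big]\big|\le CR_k^{d_i-m}
\]
for every $y_i$ and every $|f|\le1$. Hence the total variation of $\mu_i*\phi_k$ on $\{|y_i-Y^{\circ,i}_{t+\tau}|\le R_k\}$ is at most $CR_k^{2d_i-m}$. On the complement it is at most $CR_k^{-m}$, by \eqref{FLUCT} and the decay of $\psi$. Since $m$ is arbitrary,
\begin{equation}\label{LP}
\mu_i=\mu_i*\psi_0+\sum_{k\ge0}\mu_i*\phi_k,\qquad\|\mu_i*\phi_k\|\le CR_k^{-m}.
\end{equation}
By Bernstein's inequality, a shift by $h$ changes the first term by at most $CR_0|h|$ and the $k$-th term of the sum by at most $CR_k^{1-m}|h|$. This proves \eqref{TV}.

From \eqref{LP} we also get $\mu_i(U\times U')\le CR_0^{d_i}|U'|\,\mu_{i-1}(U)+CR_0^{-m}$ for Borel sets $U$ and $U'$. For $r\le\tau$, induction on $i$, starting from the Gaussian density of $Y^1$, gives \eqref{BALL} after renaming $\eps$ and $m$. For $r>\tau$ there is nothing to prove.
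\end{proof}

\subsection{Viscosity and freezing along a Peano flow}
For $\nu\in[0,1]$, the \emph{$\nu$-chain} is \eqref{SYST} with the term $\nu^{H_i-1/2}dB^i_t$ added at each level $i\ge2$, where the $B^i$ are further independent Brownian motions. The parameter $\nu$ is the time scale below which the added noise dominates. For $\nu>0$ the equation is uniformly elliptic, hence weakly well posed \cite[Chapters 7 and 10]{SV}.

A \emph{flow line} is any solution of $\dot\theta^1=0$, $\dot\theta^i_s=F_i(s,\theta_s)$ for $i\ge2$. By the Carath\'eodory--Peano theorem and linear growth, a flow line passes through each point and extends in both directions of time. We shall need neither uniqueness nor a measurable choice.

Let $X$ be a weak solution of the $\nu$-chain with $X_t=x'$, and let $\theta$ be a flow line with $\theta_t=x$. The \emph{frozen process} $\bar X$ starts from $x'$ and solves, with the same noises,
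\begin{equation}\label{FROZ}
d\bar X^1_s=\sigma(s,\theta_s)\,dW_s,\qquad d\bar X^i_s=F_i(s,\bar X^{i-1}_s,\theta^{i:n}_s)\,ds+\nu^{H_i-1/2}dB^i_s .
\end{equation}
Condition on $B$ and subtract the terms $\nu^{H_i-1/2}(B^i_s-B^i_t)$. What remains is a cascade, because \A{H2} is unaffected by a time-dependent shift of $x_{i-1}$. Averaging over $B$, we see that $\bar X$ satisfies \eqref{TV} and \eqref{BALL}.

\begin{lemma}[Freezing error]\label{FREEZE}
Let $0\le\nu\le\tau\le1$ and $\rho(x'-x)\le\tau$. With suprema over $[t,t+\tau]$,
\[
\big\|\sup|\T_\tau^{-1}(X-\theta)|\big\|_m+\big\|\sup|\T_\tau^{-1}(\bar X-\theta)|\big\|_m\le C,\qquad
\big\|\sup|\T_\tau^{-1}(X-\bar X)|\big\|_m\le C\tau^{\gamma\delta}.
\]
If $\nu\le\tau^3$, this remains true when the terms $dB^i$ are omitted from \eqref{FROZ}.
\end{lemma}

\begin{proof}
Rescale time by $\tau$. By \eqref{SCALE}, the process $V=\T_\tau^{-1}(X-\theta)$ has a drift bounded by $C(1+|V|)$. Its diffusion coefficient is bounded, since at level $i\ge2$ it equals $(\nu/\tau)^{H_i-1/2}$. Gronwall's lemma gives the bound on $V$, and the same argument applies to $\bar X$.

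Let $\Delta_i$ be the supremum of $\tau^{-H_i}|X^i-\bar X^i|$. The Burkholder inequality and \eqref{SCALE} give $\|\Delta_1\|_m\le C\tau^\delta$ and
\[
\Delta_i\le\Lambda\Delta_{i-1}^{\gamma_i}+C\tau^\delta(1+\sup|V|),\qquad i\ge2 .
\]
Since $\gamma_i=1$ for $i\ge3$, the claim follows. Omitting $dB^i$ adds to the last inequality a term whose $L^m$ norm is at most $C(\nu/\tau)^{1/2}\le C\tau$.
\end{proof}

\subsection{Moduli of regularity}
For a bounded continuous function $f$ on $\R^N$ and $r>0$, set
\begin{align*}
\omega_1(f,r)&=\sup_x\ \inf_{L\text{ affine}}\ \sup_{h\in\R^{d_1},\,|h|\le\sqrt r}|f(x+h)-L(h)|,\\
\omega_i(f,r)&=\sup_x\ \sup_{h\in\R^{d_i},\,|h|\le r^{H_i}}|f(x+h)-f(x)|,\qquad i\ge2,
\end{align*}
and $[f]=\max_i\sup_{r>0}r^{-\kappa}\omega_i(f,r)$.

\begin{lemma}\label{CAMP}
Let $r_0\ge0$, and suppose that $\omega_i(f,r)\le Kr^\kappa$ for all $i$ and all $r\ge r_0$. For each $x$ there is $v(x)\in\R^{d_1}$ such that
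\begin{equation}\label{TAYLOR}
|f(x+h)-f(x)-\langle v(x),h_1\rangle|\le CK(r_0\vee\rho(h))^\kappa,\qquad h\in\R^N.
\end{equation}
If $r_0=0$, then $|v(x+h)-v(x)|\le CK\rho(h)^{\kappa-1/2}$. Consequently, in either setting of Lemma \ref{FREEZE},
\begin{equation}\label{REPL}
\big|\E f(X_{t+\tau})-\E f(\bar X_{t+\tau})\big|\le C[f]\,\tau^{\kappa+\delta_0}.
\end{equation}
\end{lemma}

\begin{proof}
The blocks $i\ge2$ of $h$ contribute at most $nK(r_0\vee\rho(h))^\kappa$. For the first block, let $L_r$ be an affine function within $2Kr^\kappa$ of $f(x+\cdot)$ on the ball of radius $\sqrt r$. The slopes of $L_r$ and $L_{2r}$ differ by at most $CKr^{\kappa-1/2}$. Take for $v(x)$ the slope of $L_{r_0}$, or the limit of the slopes along dyadic $r$ if $r_0=0$. As $\kappa>1/2$, summing over dyadic scales gives \eqref{TAYLOR}.

Now let $r_0=0$ and $k\in\R^{d_1}$ with $|k|=\rho(h)^{1/2}$. Apply \eqref{TAYLOR} at $x$ with the increments $h$ and $h+k$, and at $x+h$ with the increment $k$. This gives $|\langle v(x+h)-v(x),k\rangle|\le CK\rho(h)^\kappa$, which is the second claim.

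Finally, evaluate all processes at time $t+\tau$. Since $\E(X^1-\bar X^1)=0$, the left side of \eqref{REPL} is at most
\[
C[f]\,\E\rho(X-\bar X)^\kappa+\E\big[|v(\bar X)-v(\theta)|\,|X^1-\bar X^1|\big].
\]
Lemma \ref{FREEZE} gives $\|\rho(X-\bar X)\|_m\le C\tau^{1+2\delta_0}$. So the two terms are bounded by $C[f]\tau^{\kappa+2\kappa\delta_0}$ and $C[f]\tau^{\kappa+\gamma\delta}$.
\end{proof}

\section{Well posedness of the martingale problem}\label{SEC3}

\subsection{An estimate uniform in the viscosity}
Fix $\nu\in(0,1]$, $S\le T$ and a continuous $\varphi$ with $|\varphi|\le1$. Let $u(t,x)=\E^\nu_{t,x}\varphi(X_S)$ be computed for the $\nu$-chain, and write $u_t=u(t,\cdot)$.

Below the scale $\nu$ we use the following classical fact. Let $Z$ be a diffusion on $[0,1]$ with a bounded, uniformly elliptic diffusion matrix that is H\"older in space, and with a drift of linear growth. If $U(s,y)=\E_{s,y}U(1,Z_1)$, with $U(1,\cdot)$ continuous and of polynomial growth, then for every $\alpha<1$
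\begin{equation}\label{INTERIOR}
\|U(0,\cdot)\|_{C^{1,\alpha}(\{|y|\le1\})}\le C\sup_{s\in[0,1],\,|y|\le2}|U(s,y)| .
\end{equation}
This is the interior $W^{1,2}_p$ estimate for large $p$ combined with Sobolev's embedding. It allows coefficients that are only measurable in time; see \cite{Kr} and \cite[Chapter 7]{SV}.

\begin{lemma}[Below the viscous scale]\label{FLOOR}
Let $t\le S-\nu$. If $\omega_i(u_{t+\nu},r)\le Kr^\kappa$ for all $i$ and $r\ge\nu$, then $\omega_i(u_t,r)\le CKr^\kappa$ for all $i$ and $r\le\nu$.
\end{lemma}

\begin{proof}
Fix $x$ and a flow line with $\theta_t=x$. Let $v$ be given by \eqref{TAYLOR} for $u_{t+\nu}$ at the point $\theta_{t+\nu}$, with $r_0=\nu$. Set
\[
U(s,y)=\nu^{-\kappa}\big[u(t+\nu s,\theta_{t+\nu s}+\T_\nu y)-u(t+\nu,\theta_{t+\nu})-\nu^{1/2}\langle v,y_1\rangle\big].
\]
The process $Z_s=\T_\nu^{-1}(X-\theta)_{t+\nu s}$ has diffusion matrix $\mathrm{diag}(\sigma\sigma^*,I)$. By \eqref{SCALE} it satisfies the hypotheses of \eqref{INTERIOR} uniformly. Since $Z^1$ is a martingale, $U(s,y)=\E_{s,y}U(1,Z_1)$. Moreover $|U(1,y)|\le CK(1+|y|^2)$, so the right side of \eqref{INTERIOR} is at most $CK$. Take $\alpha=2\kappa-1$ and scale back. At the point $x$ we obtain the bound $CK\nu^\kappa(r/\nu)^\kappa$ for $i=1$, and $CK\nu^\kappa(r/\nu)^{H_i}$ for $i\ge2$. Both are at most $CKr^\kappa$.
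\end{proof}

\begin{proposition}\label{REG}
For $t<S-\nu$, we have $[u_t]\le Cw(t)^{-2}$, where $w(t)=\min(1,S-\nu-t)$.
\end{proposition}

\begin{proof}
Lemma \ref{FLOOR} with $K=2\nu^{-\kappa}$ gives $[u_t]\le C\nu^{-\kappa}$. Hence $M:=\sup_{t<S-\nu}w(t)^2[u_t]$ is finite.

\emph{Step 1: a gain above the viscous scale.} We prove by downward induction on $i=n,\dots,1$ that there is $\alpha_i\in(0,1/2]$, independent of $\nu$, such that
\begin{equation}\label{GAIN}
w(t)^2\omega_i(u_t,r)\le C(1+M)\,r^{\kappa+\alpha_i}\qquad\text{for all }t<S-\nu,\ r\ge\nu .
\end{equation}
For $r\ge1$ this is trivial, so the exponent $\alpha_i$ may always be decreased. Let $\alpha=\min(\delta_0,\alpha_{i+1},\dots,\alpha_n)$. Let $\nu\le r\le1$ and $\tau=r^{1-\zeta}$, where $\zeta\in(0,1/4]$ will be chosen below. If $w(t)\le2\tau$, the left side of \eqref{GAIN} is at most $8r^{3/2}$. We may therefore assume $w(t)>2\tau$, so that $w(t+\tau)\ge w(t)/2$.

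Put $f=u_{t+\tau}$ and $K=(1+M)w(t)^{-2}$. Then $[f]\le4K$, and $\omega_j(f,r')\le CK(r')^{\kappa+\alpha}$ for $j>i$ and $r'\ge\nu$. Fix $x$ and a flow line with $\theta_t=x$. Below, $\bar X$ and $\theta$ are evaluated at time $t+\tau$, and $\bar X$ is the frozen process started from $x$.

Let $h\in\R^{d_i}$ with $|h|\le r^{H_i}$. Freeze along the same $\theta$ the chain started from $x+h$. The first $i$ blocks of the resulting process are exactly $\bar X^{1:i}+h$. By \eqref{REPL}, replacing the chain by this process costs $CK\tau^{\kappa+\delta_0}$. By the induction hypothesis and Lemma \ref{FREEZE}, replacing its blocks $j>i$ by $\theta^j$ costs $CK\tau^{\kappa+\alpha}$. Thus
\begin{equation}\label{REDUC}
u(t,x+h)=\E f(\bar X^{1:i}+h,\theta^{i+1:n})+O(K\tau^{\kappa+\alpha}).
\end{equation}
Let $g(y)=f(y,\theta^{i+1:n})-f(\theta)-\langle v(\theta),y_1-\theta^1\rangle$, with $v$ as in \eqref{TAYLOR} for $r_0=0$. Then $|g(y)|\le CK\rho(y-\theta^{1:i})^\kappa$.

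If $i\ge2$, the affine part of $f$ does not depend on $h$. Split $g$ according to whether $\rho(y-\theta^{1:i})\le\tau^{1-\eps}$. The inner part is bounded by $CK\tau^{\kappa-\eps}$, and we apply \eqref{TV} to it. The outer part contributes $O(K\tau^2)$ by Lemma \ref{FREEZE}. Hence
\[
\big|\E g(\bar X^{1:i}+h)-\E g(\bar X^{1:i})\big|\le CK\big(\tau^{\kappa-2\eps}(r/\tau)^{H_i}+\tau^2\big).
\]
If $i=1$, then $\bar X^1$ is Gaussian with mean $\theta^1$ and covariance comparable to $\tau I$. So the Hessian of $h\mapsto\E g(\bar X^1+h)$ is at most $CK\tau^{\kappa-1}$ on $|h|\le\sqrt\tau$. This function is therefore within $CK\tau^{\kappa-1}r$ of an affine function on $|h|\le\sqrt r$.

In both cases \eqref{REDUC} yields
\[
\omega_i(u_t,r)\le CK\Big(\tau^{\kappa+\alpha}+\tau^{\kappa-2\eps}\,\frac r\tau\Big)\le CK\Big(r^{(1-\zeta)(\kappa+\alpha)}+r^{\kappa+\zeta(1-\kappa)-2\eps}\Big).
\]
Choose $\zeta$ so that the first exponent exceeds $\kappa$, and then $\eps$ so that the second one does. This proves \eqref{GAIN}.

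\emph{Step 2: absorption.} Let $\bar\alpha=\min_i\alpha_i$ and $\lambda=\kappa/(\kappa+\bar\alpha)<1$. Interpolating \eqref{GAIN} with $\omega_i\le2$ gives
\[
w(t)^2\omega_i(u_t,r)\le C(1+M)^\lambda r^\kappa\qquad\text{for }r\ge\nu .
\]
If $w(t)>2\nu$, apply this at time $t+\nu$ and use Lemma \ref{FLOOR}. We get the same bound for $r\le\nu$. If $w(t)\le2\nu$, then $w(t)^2[u_t]\le C\nu^{2-\kappa}\le C$. Hence $M\le C(1+M)^\lambda$. Since $M$ is finite, it is bounded independently of $\nu$.
\end{proof}

\subsection{Existence and uniqueness when $F_1=0$}
The coefficients are continuous in space and have linear growth. Hence the laws of the $\nu$-chains are tight as $\nu\to0$, and every limit point solves \eqref{SYST}.

Let $X$ be any weak solution from $(t_0,x)$. Fix $t_0<S'<S\le T$ and $\varphi\in C_c^\infty$ with $|\varphi|\le1$. Divide $[t_0,S']$ by points $t_l$ into $k$ intervals of length $\tau$. Let $u$ be the function above for $\nu=\tau^3$. For large $k$, Proposition \ref{REG} bounds all the $[u_{t_l}]$ by a constant $C_{S'}$ that does not depend on $k$.

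Conditionally on the past at time $t_l$, the process $X$ is a weak solution from $(t_l,X_{t_l})$. For a given value of $X_{t_l}$, choose a flow line through it. By \eqref{REPL}, both this solution and the $\nu$-chain can be replaced on $[t_l,t_{l+1}]$ by the frozen process without viscosity. The law of the latter depends only on the flow line. Therefore, almost surely,
\[
\big|\E[u(t_{l+1},X_{t_{l+1}})\mid\mathcal F_{t_l}]-u(t_l,X_{t_l})\big|\le CC_{S'}\tau^{\kappa+\delta_0}.
\]
Summing over $l$ gives $|\E u(S',X_{S'})-u(t_0,x)|\le CC_{S'}\tau^{\kappa+\delta_0-1}$, which tends to $0$ as $k\to\infty$.

By It\^o's formula, $\sup|u_{S'}-\varphi|$ and $|\E\varphi(X_S)-\E\varphi(X_{S'})|$ are at most $C_\varphi(S-S')$, uniformly in $\nu$. Any two solutions $X$ and $X'$ from $(t_0,x)$ thus satisfy
\[
|\E\varphi(X_S)-\E\varphi(X'_S)|\le4C_\varphi(S-S').
\]
Letting $S'\uparrow S$ shows that the one-dimensional marginals are unique, for every starting point. This implies uniqueness in law and the strong Markov property \cite[Section 6.2]{SV}.

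The $\nu$-chains therefore converge to the unique solution, and Proposition \ref{REG} passes to the limit. By \eqref{TAYLOR}, the functions $x\mapsto\E_{t,x}\varphi(X_S)$ with $\varphi$ continuous and $|\varphi|\le1$ are equicontinuous. So the law of $X_S$ is continuous in $x$ for the total variation norm, which gives the strong Feller property.

\subsection{Density bounds when $F_1=0$}

\begin{proposition}\label{DENS}
Let $X$ start from $(t,x)$ and let $0<s-t\le1$. Then $X_s$ has a density $\mathsf p$, and for all $p\in(1,\infty)$ and $\eps>0$,
\[
\|\mathsf p\|_{L^{p/(p-1)}}\le C(s-t)^{-Q/p-\eps}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: small balls.} Let $\pi(s,r)=\sup_y\P(\rho(X_s-y)\le r)$. We show that, for every $\eps>0$,
\begin{equation}\label{SMALL}
\pi(s,r)\le C(s-t)^{-Q-\eps}r^{Q-\eps},\qquad r\le1 .
\end{equation}
Fix $\zeta\in(0,\delta_0]$ and put $\eps'=\zeta^2/(2+2Q)$. Let $\tau=r^{1-\zeta}$ and suppose that $\tau\le(s-t)/2$. Fix $y$, condition on $X_{s-\tau}=x'$, and freeze along a flow line $\theta$ issued from $(s-\tau,x')$. Since $(1-\zeta)(1+2\delta_0)>1$, Lemma \ref{FREEZE} shows that $\rho(X_s-\bar X_s)\le r$ outside an event of probability $O(r^m)$. By \eqref{BALL}, the conditional probability of $\{\rho(X_s-y)\le r\}$ is at most $C\tau^{-\eps'}(r/\tau)^Q$.

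Let $\check\theta$ be a flow line with $\check\theta_s=y$. As in \cite{CM}, \eqref{SCALE} and Gronwall's lemma give
\[
|\T_\tau^{-1}(x'-\check\theta_{s-\tau})|\le C\big(1+|\T_\tau^{-1}(\theta_s-y)|\big).
\]
If $\rho(x'-\check\theta_{s-\tau})>\tau^{1-\eps'}$, the left side exceeds $\tau^{-\eps'/2}$. By Lemma \ref{FREEZE}, the conditional probability is then $O(r^m)$. Altogether,
\[
\pi(s,r)\le C\tau^{-\eps'}(r/\tau)^Q\,\pi(s-\tau,\tau^{1-\eps'})+Cr^Q .
\]

For $r_*>0$, let $\Pi<\infty$ be the supremum of $(s-t)^{Q/(1-\zeta)}r^{\zeta-Q}\pi(s,r)$ over $0<s-t\le1$ and $r_*\le r\le1$. If $\tau>(s-t)/2$, this quantity is at most $C$. Otherwise the last inequality bounds it by
\[
C\tau^{-\eps'(1+Q)}(r/\tau)^\zeta\,\Pi+C\le Cr^{\zeta^2/2}\,\Pi+C .
\]
This is at most $\Pi/2+C$ when $r$ is below a fixed $r_1$, while for $r\ge r_1$ the quantity is at most $r_1^{-Q}$. So $\Pi\le C$ uniformly in $r_*$. Since $\zeta$ is arbitrarily small, \eqref{SMALL} follows.

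\emph{Step 2: regularity in $L^1$.} We adapt the method of \cite{FP,DR}. Fix a small $\zeta>0$ and put $a_i=1+(n-i)\zeta\le2$. Let $\psi^i_r$ be a smooth compactly supported mollifier on $\R^{d_i}$ of width $r^{a_iH_i}$, and let $\Psi_r=\psi^1_r\otimes\dots\otimes\psi^n_r$. Let $\mu$ be the law of $X_s$. We claim that, for some $\alpha>0$,
\begin{equation}\label{BESOV}
\|\mu*(\Psi_{r/2}-\Psi_r)\|_{L^1}\le Cr^\alpha\qquad\text{whenever }r^{1-\zeta}\le s-t .
\end{equation}
Write $\Psi_{r/2}-\Psi_r=\sum_i\Phi_i$, where $\Phi_i$ is a tensor product whose $i$-th factor is $\psi^i_{r/2}-\psi^i_r$ and whose other factors are $\psi^j_r$ or $\psi^j_{r/2}$. Note that
\[
\|\Phi_i(\cdot-y)-\Phi_i(\cdot-y')\|_{L^1}\le C\sum_jr^{-a_jH_j}|y_j-y_j'| .
\]
To estimate $\mu*\Phi_i=\E\Phi_i(\cdot-X_s)$, condition at time $s-\tau$ with $\tau=r^{a_i-\zeta/2}$, and freeze. For $j\le i$, replacing $X^j_s$ by $\bar X^j_s$ costs $Cr^{-a_jH_j}\tau^{H_j+\gamma\delta}$, which is a positive power of $r$ if $\zeta$ is small. For $j>i$, replacing $X^j_s$ by $\theta^j_s$ costs $C(\tau/r^{a_j})^{H_j}\le Cr^{\zeta/2}$. The $i$-th factor has integral zero. So by \eqref{TV}, what remains is at most $C\tau^{-H_i-\eps}r^{a_iH_i}\le Cr^{\zeta/4-2\eps}$. This proves \eqref{BESOV}.

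\emph{Step 3: interpolation.} Covering the support of $\Psi_r$ by $\rho$-balls of radius $r^{a_1}$ and using \eqref{SMALL}, we get $\|\mu*\Psi_r\|_{L^\infty}\le C(s-t)^{-Q-\eps}r^{-2\eps}$. Together with \eqref{BESOV} this gives
\[
\|\mu*(\Psi_{r/2}-\Psi_r)\|_{L^{p/(p-1)}}\le C(s-t)^{-(Q+\eps)/p}\,r^{\alpha(1-1/p)-2\eps/p}.
\]
For small $\eps$ we may sum this over $r=2^{-k}r_0$, where $r_0=(s-t)^{1/(1-\zeta)}$. The remaining term $\mu*\Psi_{r_0}$ is estimated by interpolating its $L^\infty$ bound with $\|\mu*\Psi_{r_0}\|_{L^1}=1$. Since $\mu*\Psi_r\to\mu$ weakly, the result follows after renaming $\eps$.
\end{proof}

For $s-t>1$ the Markov property gives a bound that is uniform in $s$. H\"older's inequality now yields \eqref{KRYLOV} for $F_1=0$. On an interval of length $\tau$ the constant is $C\tau^c$ for some $c>0$.

\subsection{Adding the drift $F_1$}\label{GIRS}
We use the Girsanov argument of \cite{KR} and \cite[Section 3]{CM}. Assume \A{D}-(b) and apply \eqref{KRYLOV}, for the driftless chain, to $|\sigma^{-1}F_1|^2$ with $(p',q')=(p/2,q/2)$. By Khas'minskii's lemma and the Markov property, $\int|\sigma^{-1}F_1|^2ds$ has exponential moments of all orders, uniformly in the starting point. Hence the Girsanov density $\mathcal Z_{t,s}$ has uniformly bounded moments of all orders, and $\sup_x\E_{t,x}|\mathcal Z_{t,t+\tau}-1|\to0$ as $\tau\to0$.

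This gives existence and absolute continuity. It also gives \eqref{KRYLOV}, by H\"older's inequality, because the condition on $(p',q')$ is open. For uniqueness, stop an arbitrary solution when $\int|\sigma^{-1}F_1|^2ds$ reaches $k$, and remove the drift by a change of measure. Uniqueness for $F_1=0$ determines the law up to that time, and we let $k\to\infty$. Finally, let $P$ and $P^0$ be the transition operators with and without $F_1$. Then $P_{t,s}\varphi$ is the uniform limit, as $\tau\to0$, of the continuous functions $P^0_{t,t+\tau}P_{t+\tau,s}\varphi$.

Under \A{D}-(a), the drift $F_1\mathbf 1_{|x|\le R}$ satisfies (b) with $p=q=\infty$. By linear growth, the probability of leaving the ball of radius $R$ before time $T$ tends to $0$ as $R\to\infty$, locally uniformly in $x$. Well posedness follows by localization \cite[Section 10.1]{SV}. The transition probabilities converge in total variation, locally uniformly in $x$, so absolute continuity and the strong Feller property pass to the limit. Theorem \ref{THM1} is proved.\qed

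\section{Almost every H\"older drift}\label{SEC4}

Let $\chi$ be a Schwartz function on $\R$ such that $\hat\chi(\omega)=\int e^{\ii\omega a}\chi(a)\,da$ is supported in $(1/2,2)$ and $\hat\chi(1)=2$. For a bounded function $\phi$ put $c_k(\phi)=\int\phi(2^{-k}a)\chi(a)\,da$. Then
\begin{equation}\label{WAVE}
\begin{aligned}
c_k\big(\cos(2^l(y+\cdot))\big)&=e^{\ii2^ky}\,\mathbf 1_{k=l},\\
|c_k(\phi)|&\le C\operatorname*{osc}_{[-\ell,\ell]}\phi+C\|\phi\|_\infty(2^k\ell)^{-m},
\end{aligned}
\end{equation}
where the second line uses $\int\chi=0$.

For $\gamma<1$ the curve $g_\gamma$ in \eqref{WEIER} is $\gamma$-H\"older. Let $z$ be a unit vector and $\phi=\langle z,g_\gamma(y+\cdot)\rangle$. Among any $d_2$ consecutive values of $k$, one satisfies $|c_k(\phi)|\ge d_2^{-1/2}2^{-k\gamma}$. Taking $\ell=\sqrt r$ and $2^k$ of order $r^{-1/2-\eps}$ in \eqref{WAVE} proves \A{H1} for $g_\gamma$.

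\begin{proof}[Proof of Theorem \ref{THM2}]
We treat time-dependent drifts. The perturbation $g$ below does not depend on time, so the proof also covers the autonomous case. After a linear change of coordinates, the noise is a standard Brownian motion in the first $d_1=\operatorname{rank}\Sigma$ coordinates. If $d_1=N$ the result is classical. Otherwise the equation is \eqref{SYST} with $n=2$, $\sigma=I$ and $b=(F_1,F_2)$. Here $F_1$ is bounded and $\beta_2^2=\gamma$ satisfies \eqref{COND}. Only \A{H1} is missing.

Let $e_1$ be the first basis vector of $\R^N$. For $[t,t+r]\subset[0,T]$, $x\in\R^N$ and a unit vector $z\in\R^{d_2}$, define
\[
\phi(a)=\frac1r\int_t^{t+r}\langle z,F_2(s,x+ae_1)\rangle\,ds,\qquad a\in\R .
\]
Let $\mathcal S$ be the set of drifts with the following property: for all $R,\eps>0$ and all sufficiently small $r$,
\begin{equation}\label{GENERIC}
\operatorname*{osc}_{|a|\le\sqrt r/2}\phi\ge r^{\gamma/2+\eps}\qquad\text{for all }t,\ z\text{ and }x\in[-R,R]^N .
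\end{equation}
This set is a countable intersection of countable unions of closed sets, so it is Borel.

\emph{Step 1: drifts in $\mathcal S$ are well posed.} Fold each coordinate onto $[-R,R]$ by the $4R$-periodic triangular wave that is the identity on $[-R,R]$. Let $F_2^R$ be the composition of $F_2$ with this map. It is bounded and $\gamma$-H\"older, and it agrees with $F_2$ on the cube. For small $r$, the image of a segment $\{x+ae_1:|a|\le\sqrt r\}$ contains a segment of length $\sqrt r$ in the cube, parallel to $e_1$. Hence \eqref{GENERIC} gives \A{H1} for $F_2^R$ and constant curves $y$. Replacing a curve of bounded speed by its initial value changes the average in \A{H1} by $O(r^\gamma)$, which is negligible when $\eps<\gamma/2$. So Theorem \ref{THM1} applies to $(F_1,F_2^R)$. We let $R\to\infty$ as in Section \ref{GIRS}.

\emph{Step 2: $\mathcal S$ is prevalent.} Let $U_k$ be independent and uniformly distributed in the unit ball of $\R^{d_2}$. Set
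\[
g(x)=\Big(0,\ \sum_{k\ge1}k^{-2}2^{-k\gamma}\cos\big(2^k\langle x,e_1\rangle\big)U_k\Big).
\]
The $k$-th term has $C_b^\gamma$ norm $O(k^{-2})$, so the law of $g$ has compact support. Fix $b$, $R$ and $\eps\in(0,1/4)$, and form $\phi$ from the drift $b+g$.

Let $r\in[2^{-l-1},2^{-l}]$ and $\lambda=2^{-l(\gamma/2+3\eps)}$. Let $\mathcal K_l$ be the set of the first $L$ integers above $l(1/2+\eps)$, where $L$ is fixed below. By \eqref{WAVE},
\[
c_k(\phi)=c_k^0+k^{-2}2^{-k\gamma}e^{\ii2^k\langle x,e_1\rangle}\langle z,U_k\rangle,
\]
with $c_k^0$ deterministic. The variables $\langle z,U_k\rangle$ are independent and have a bounded density. For fixed $(t,r,x,z)$ we deduce
\[
\P\Big(\max_{k\in\mathcal K_l}|c_k(\phi)|\le\lambda\Big)\le\prod_{k\in\mathcal K_l}C\lambda k^22^{k\gamma}\le C_L2^{-lL\eps}.
\]
Changing $(t,r,x,z)$ by at most $2^{-3l/\gamma}$ changes $\phi$ by at most $C2^{-2l}=o(\lambda)$ in the supremum norm. A net of this mesh has at most $C2^{Kl}$ points, where $K$ depends only on $N$ and $\gamma$. Choose $L>K/\eps$. By the Borel--Cantelli lemma, almost surely, for all large $l$ and all parameters we have $\max_{k\in\mathcal K_l}|c_k(\phi)|\ge\lambda/2$.

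For these $k$, $2^k\sqrt r\ge c2^{l\eps}$. So the last term in \eqref{WAVE} is $o(\lambda)$ when $\ell=\sqrt r/2$ and $m$ is large. This gives \eqref{GENERIC} with $4\eps$ in place of $\eps$. Taking countably many $R$ and $\eps$, we conclude that $b+g\in\mathcal S$ almost surely.
\end{proof}

\section{Counter example}\label{SEC5}

\begin{proof}[Proof of Theorem \ref{THM3}]
We perturb a Peano equation, as in \cite{C18,CM}. Take all $d_k=1$, $\sigma=1$ and $F_1=0$. Let $G=g_\gamma-g_\gamma(0)$ if $\gamma<1$, and $G(y)=y$ if $\gamma=1$. With $P(y)=\operatorname{sign}(y)(|y|\wedge1)^\beta$, set
\[
F_2=G(x_1)+\mathbf 1_{i=2}P(x_j),\qquad F_k=x_{k-1}+\mathbf 1_{i=k}P(x_j)\quad(k\ge3).
\]
Assumption \A{A} holds with the stated exponents.

Let $\Xi$ be the $j$-th component of the solution from the origin when $P$ is removed. Almost surely, $|\Xi_t|=o(t^{H_j-\eps})$ as $t\to0$, for every $\eps>0$. Let $l=j-i+1$ and let $I^l$ denote $l$-fold integration from $0$. Every adapted solution of
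\[
Z=\Phi(Z):=I^l\big[P(\Xi+Z)\big]
\]
gives a solution of the chain with $X^j=\Xi+Z$. The map $\Phi$ preserves order and $|\Phi(Z)_t|\le t^l/l!$. Its iterates from $t^l/l!$ therefore decrease to an adapted solution $Z^+$.

Put $\lambda=l/(1-\beta)$. The assumption on $\beta$ says exactly that $\lambda<H_j$. Since $\lambda\beta+l=\lambda$, we have $I^l[t^{\lambda\beta}]=c_0t^\lambda$ with $c_0>0$. Choose $c>0$ such that $2c\le\min(c_0c^\beta,1/l!)$. Almost surely there is $t_*\in(0,1\wedge T]$ with $|\Xi_t|\le ct^\lambda$ on $[0,t_*]$. On this interval, $Z\ge2ct^\lambda$ implies $\Phi(Z)\ge c^\beta c_0t^\lambda\ge2ct^\lambda$. As $t^l/l!\ge2ct^\lambda$ there, we obtain $Z^+\ge2ct^\lambda$. The corresponding solution thus has $X^j_t>0$ for all small $t>0$, almost surely.

Iterating from $-t^l/l!$ gives in the same way a solution with $X^j_t<0$ for all small $t>0$. The two laws are mutually singular.
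\end{proof}

\appendix

\section{Proof of the technical Lemma \ref{GAP}}\label{APP}

\subsection{The first link}
Write $d=d_1$ and $r=|\xi|^{-1/H_2}$. Let the cascade start from $y$ at time $t$. For $s\in[0,3]$ put $Z_s=r^{-1/2}(Y^1_{t+rs}-y_1)$ and
\[
V(s,a)=r\big\langle\xi,G_2(t+rs,y_1+\sqrt r\,a)-G_2(t+rs,y_1)\big\rangle .
\]
Then $V(s,0)=0$ and $|V(s,a)-V(s,a')|\le\Lambda|a-a'|^\gamma$. By \A{H1}, for large $|\xi|$ there is $a_*$ with $|a_*|\le1$ and
\[
\lambda:=\Big|\int_1^2V(s,a_*)\,ds\Big|\ge r^\eps .
\]
The difference between $\langle\xi,Y^2_{t+3r}\rangle$ and $\int_0^3V(s,Z_s)\,ds$ is deterministic. For $|f|\le1$ define
\[
U(s,a)=\E\Big[e^{\ii\int_s^3V(s',Z_{s'})ds'}f(Z_3)\ \Big|\ Z_s=a\Big],\qquad\mathsf g=1-|U(0,0)|^2 .
\]
We prove that
\begin{equation}\label{POLY}
\lambda\le C\,\mathsf g^{\,\gamma/(4\gamma+4+2d)}.
\end{equation}
This gives $D_2(\xi;t,t+3r)\le1-cr^{\eps(4\gamma+4+2d)/\gamma}$, and the lemma follows because $\eps$ is arbitrary.

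By approximation we may assume that $f\in C_c^\infty$ and that $V$ is smooth in $a$, with bounded derivatives of all positive orders. Then
\[
\partial_sU+\tfrac12\operatorname{tr}(\bar aD^2U)+\ii VU=0,\qquad\bar a(s)=\bar\sigma\bar\sigma^*(t+rs).
\]
The process $e^{\ii\int_0^sV}U(s,Z_s)$ is a martingale of modulus at most one. Hence
\[
\E\big[1-|U(s,Z_s)|^2\big]\le\mathsf g,\qquad\E\int_0^3|DU(s,Z_s)|^2ds\le\Lambda\mathsf g .
\]
Let $\mathcal B$ be the ball of radius $2$, and let $\bar U(s)$ be the mean of $U(s,\cdot)$ over $\mathcal B$. For $s\in[1,2]$ the density of $Z_s$ is bounded below on $\mathcal B$. With Poincar\'e's inequality we obtain
\begin{equation}\label{ENERGY}
\int_1^2\|DU(s)\|_{L^2(\mathcal B)}^2ds+\int_1^2\big(1-|\bar U(s)|\big)ds\le C\mathsf g .
\end{equation}

Let $\psi_\ell$ be a smooth mollifier supported in the ball of radius $\ell\le1$. For $a\in\{0,a_*\}$ put $M_a(s)=(U(s)*\psi_\ell)(a)$, and let $e(s)=\ell^{-1-d/2}\|DU(s)\|_{L^2(\mathcal B)}$. Poincar\'e's inequality, and the equation after one integration by parts, give
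\[
|M_a-\bar U|\le Ce,\qquad|M_a'+\ii V(\cdot,a)M_a|\le C(\ell^\gamma+e).
\]
Set $E=\ell^\gamma+\ell^{-1-d/2}\sqrt{\mathsf g}$ and $z_0=M_0(1)$. By \eqref{ENERGY}, $\int_1^2(\ell^\gamma+e)\,ds\le CE$. Since $V(s,0)=0$, we have $|M_0-z_0|\le CE$ on $[1,2]$. It follows that
\[
\int_1^2|M_{a_*}-z_0|\,ds\le CE,\qquad|z_0|\ge1-CE .
\]
Suppose that $E$ is small. There are times $s_1\in[1,1+\sqrt E]$ and $s_2\in[2-\sqrt E,2]$ at which $|M_{a_*}-z_0|\le C\sqrt E$. Integrate the inequality for $M_{a_*}'$ over $[s_1,s_2]$ and use $|V(s,a_*)|\le\Lambda$. This gives $\lambda|z_0|\le C\sqrt E$, and therefore $\lambda\le C\sqrt E$. If $E$ is not small the same bound holds, because $\lambda\le\Lambda$. The choice $\ell=\mathsf g^{1/(2\gamma+2+d)}$, or $\ell\to0$ if $\mathsf g=0$, proves \eqref{POLY}.

\subsection{The other links}
Let $i\ge3$, $H=H_{i-1}$ and $\eps\in(0,1/6)$. Let $e$ be given by \A{H2} for $z=\xi/|\xi|$. Define $r$, $w$ and $\lambda$ by
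\[
w=r^{1+3\eps},\qquad\lambda=w^{H+2\eps},\qquad\Lambda|\xi|r\lambda=1 .
\]
Then $r=(\Lambda|\xi|)^{-1/(H_i+O(\eps))}$. By \eqref{TV} at level $i-1$, translating by $\lambda e$ the law of $Y^{1:i-1}$ after a time $w$ changes it by at most $Cw^\eps$ in total variation. This tends to $0$ as $|\xi|\to\infty$.

Split $[t,t+r+2w]$ into consecutive intervals $I_1,I_2,I_3$ of lengths $w,r,w$. We couple two copies $U$ and $\tilde U$ of $Y^{1:i-1}$, started from the same point. On $I_1$ we use a maximal coupling of the endpoints, extended to the paths by disintegration. With probability tending to one, $\tilde U=U+\lambda e$ at the end of $I_1$; call this event $\Omega_1$. On $I_2$ we use the same Brownian increments for both copies. Since $Y^{1:i-1}$ commutes with translations in its last block, $\tilde U=U+\lambda e$ throughout $I_2$ on $\Omega_1$. On $I_3$, conditionally on the past and on $\Omega_1$, the laws of the two endpoints are translates of each other by $\lambda e$. A second maximal coupling makes the endpoints equal with probability tending to one. Off $\Omega_1$ we continue independently. Each copy has the correct law.

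Define the phase differences
\[
\Delta_k=\int_{I_k}\big\langle\xi,G_i(s,\tilde U^{i-1}_s)-G_i(s,U^{i-1}_s)\big\rangle\,ds,\qquad k=1,2,3 .
\]
On $\Omega_1$, \A{H2} and the Lipschitz bound give $\Delta_2\in[\Lambda^{-2},1]$. By \eqref{FLUCT} and $\lambda\le w^H$,
\[
\E|\Delta_1|+\E\big[|\Delta_3|\mathbf 1_{\Omega_1}\big]\le C|\xi|w^{1+H}\le C\,\frac{w^{1-2\eps}}r=Cr^{\eps-6\eps^2},
\]
which tends to $0$. So for large $|\xi|$, with probability at least $1/2$, the two endpoints agree and $\Delta=\Delta_1+\Delta_2+\Delta_3$ lies in $[\Lambda^{-2}/2,2]$.

Let $\Theta$ and $\tilde\Theta$ be the values of $e^{\ii\langle\xi,Y^i\rangle}f(Y^{1:i-1})$ at the final time for the two copies. On the above event $\tilde\Theta=e^{\ii\Delta}\Theta$. Since both have the same law,
\[
|\E\Theta|=\tfrac12\big|\E(\Theta+\tilde\Theta)\big|\le\tfrac12+\tfrac12\cos(\Lambda^{-2}/4)<1 .
\]
This bounds $D_i(\xi;t,t+r+2w)$ by a constant less than one. As $\eps$ is arbitrary, the lemma follows.\qed

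\end{document}
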